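\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\FS}{\mathfrak{S}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\mob}{\boldsymbol{\mu}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\qbin}[2]{\genfrac[]{0pt}{1}{#1}{#2}}

\title{Regular elliptic factorizations in $\GL_n\F_q$\\ for every cycle type and conjugacy class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stanley counted the factorizations of any permutation into $n$-cycles. Gordon asked for the number of tuples of regular elliptic elements of $\GL_n\F_q$ whose product has a given cycle type, and found it for two families of cycle types. We give a formula for every cycle type, with or without the requirement that the product be regular semisimple, and we determine exactly when Gordon's $q$-analogue of Stanley's formula holds. We also count the factorizations of an arbitrary matrix into factors with prescribed irreducible characteristic polynomials. As applications, we prove equidistribution estimates that are uniform in $n$ and $q$, and we show that every element is a product of two regular elliptic elements unless $n=q=2$. Finally, we prove that all the cycle type counts are quasipolynomials in $q$.
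\end{abstract}

\section{Introduction}

Products of long cycles are a classical subject in factorization enumeration. Write $\chi^\lambda_\mu$ for the value of the irreducible character $\chi^\lambda$ of $\FS_n$ at cycle type $\mu$.

\begin{theorem}[Stanley {\cite[Thm.~3.1]{stanley}}]
A permutation of cycle type $\mu\vdash n$ has exactly
\begin{equation}\label{stanley}
\frac{(n-1)!^{k}}{n!}\sum_{r=0}^{n-1}\frac{(-1)^{rk}\chi^{(n-r,1^r)}_\mu}{\binom{n-1}{r}^{k-1}}
\end{equation}
ordered factorizations into $k$ $n$-cycles.
\end{theorem}

Let $G=\GL_n\F_q$. In the work of Lewis, Reiner, and Stanton \cite{LRS}, Huang, Lewis, and Reiner \cite{HLR}, and Lewis and Morales \cite{LM}, the role of the $n$-cycles is played by the \emph{regular elliptic} elements of $G$, those with irreducible characteristic polynomial. More generally, the \emph{cycle type} of $g\in G$ lists the degrees of the irreducible factors of its characteristic polynomial, with multiplicity. If no factor is repeated, $g$ is \emph{regular semisimple}. Let $\CT_\mu$ be the set of elements of cycle type $\mu$, let $\CT_\mu^\Box$ be its regular semisimple part, and put $\CT=\CT_{(n)}$. Gordon \cite{gordon} introduced
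\[
g_{k,\mu}(q)=\#\{(t_1,\dots,t_k)\in\CT^k: t_1\cdots t_k\in\CT_\mu\}
\]
and the corresponding count $g^\Box_{k,\mu}(q)$ for $\CT^\Box_\mu$. Let $m_e(\mu)$ be the number of parts of $\mu$ equal to $e$.

\begin{theorem}[Gordon \cite{gordon}]\label{gordon_thm}
If $n>2$ and $m_1(\mu)=1$, then for all $k\ge1$ and all prime powers $q$,
\begin{equation}\label{gordon}
g^\Box_{k,\mu}(q)=\frac{(\#\CT)^k\,\#\CT^\Box_\mu}{\#G}
\sum_{r=0}^{n-1}\frac{(-1)^{rk}\chi^{(n-r,1^r)}_\mu}{\bigl(q^{\binom{r+1}2}\qbin{n-1}{r}_q\bigr)^{k-1}}.
\end{equation}
\end{theorem}

Gordon also computed $g_{k,(n)}(q)$. He left open the remaining cycle types and the refinement to conjugacy classes. We settle both questions.

The notation for our first main result is collected in Table~\ref{table}. We write $[m]_q=(q^m-1)/(q-1)$ and $z_\rho=\prod_a a^{m_a(\rho)}m_a(\rho)!$. The M\"obius function is $\mob$, Euler's function is $\varphi$, and $[v^j]$ extracts a coefficient. A product over $a\in\rho$ runs over the parts of $\rho$ with multiplicity. Finally, put
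\[
\delta(\mu)=\gcd\{e\cdot m_e(\mu):e\ge1\},
\]
which is a divisor of $n$.

\begin{table}[ht]
\caption{Notation. In the rows involving a divisor $b$ of $q^n-1$, the letter $d$ stands for $d(b)$, the multiplicative order of $q$ modulo $b$.}\label{table}
\[
\renewcommand{\arraystretch}{2.3}
\begin{array}{|c|l|}\hline
\deg_{n,d,r}&\displaystyle q^{d\binom{r+1}2}\qbin{n/d-1}{r}_{q^d}\prod_{1\le i\le n,\ d\nmid i}(q^i-1)\\
L_{k,d}(F)&\displaystyle\sum_{r=0}^{n/d-1}\Bigl(\frac{(-1)^{n-n/d+r}}{\deg_{n,d,r}}\Bigr)^{k-1}\,[v^{dr}]\,\frac{F(v)}{1-v^d}\\
S_b(e,c)&\displaystyle\frac1e\sum\mob(e/s)(q^s-1),\ \text{ over all $s\mid e$ with }\ b\ \Big|\ c\,\frac{q^e-1}{q^s-1}\\
w_b&d\,S_b(n,1)/S_1(n,1)\\
\sigma_b(e,a)&d\,S_b(e,[a]_{q^e})\\
\sigma^\Box_b(e,a)&\displaystyle\sum_{0\le j_1,\dots,j_a<d}S_b(e,q^{j_1}+\dots+q^{j_a})\ \text{ if $d\mid e$, and $0$ otherwise}\\
W_{b,\mu}(v)&\displaystyle\prod_{e\ge1}\ \sum_{\rho\vdash m_e(\mu)}\frac1{z_\rho}\prod_{a\in\rho}\sigma_b(e,a)\frac{1-v^{ae}}{q^{ae}-1}\\
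W^\Box_{b,\mu}(v)&\displaystyle\prod_{e\ge1}\Bigl(\frac{1-v^e}{q^e-1}\Bigr)^{m_e(\mu)}\sum_{\rho\vdash m_e(\mu)}\frac1{z_\rho}\prod_{a\in\rho}(-1)^{a-1}\sigma^\Box_b(e,a)\\[2ex]\hline
\end{array}
\]
\end{table}

\begin{theorem}\label{first}
For all $n,k\ge1$, all $\mu\vdash n$, and all prime powers $q$,
\begin{equation}\label{first_eq}
g_{k,\mu}(q)=(\#\CT)^k\sum_{b\,\mid\,[\delta(\mu)]_q}\frac{\varphi(b)}{d(b)}\,w_b^k\,L_{k,d(b)}(W_{b,\mu}).
\end{equation}
The same formula with $W^\Box_{b,\mu}$ in place of $W_{b,\mu}$ gives $g^\Box_{k,\mu}(q)$.
\end{theorem}

No character values or roots of unity occur in \eqref{first_eq}. In the regular semisimple case, the term $b=1$ is the right side of \eqref{gordon}. This leads to the sharp form of Theorem~\ref{gordon_thm}.

\begin{corollary}\label{sharp}
Let $\mu\vdash n$. Formula \eqref{gordon} holds for all $k$ and $q$ if and only if $\delta(\mu)=1$.
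\end{corollary}

For prime $n$, for instance, \eqref{gordon} holds for every $\mu$ other than $(n)$ and $(1^n)$.

Our second main result fixes the product, as Stanley's theorem does, and also fixes the class of each factor. Let $\CF$ be the set of monic irreducible polynomials in $\F_q[z]$ other than $z$, and let $\CF_e$ consist of those of degree $e$. For $g\in G$ and $f\in\CF$, let $\lambda^g(f)$ be the partition formed by the exponents of $f$ in the elementary divisors of $g$. Put
\[
\delta(g)=\gcd\{\deg f\cdot|\lambda^g(f)|:f\in\CF\}.
\]
Let $\Theta_d$ be the set of characters $\theta$ of $\F_{q^d}^\times$ for which $\theta,\theta^q,\dots,\theta^{q^{d-1}}$ are distinct, and let $\Nm_{m,d}:\F_{q^m}\to\F_{q^d}$ be the norm. For $\theta\in\Theta_d$, $f\in\CF_e$, and any root $x$ of $f$, define
\[
\tau_a(\theta,f)=\sum_{j=0}^{d-1}\theta(\Nm_{ae,d}\,x)^{q^j}\quad\text{if }d\mid ae,\qquad \tau_a(\theta,f)=0\quad\text{otherwise}.
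\]
Using the Green polynomials $Q^\lambda_\rho$ of Section~\ref{sym}, set
\begin{equation}\label{H}
H_{g,\theta}(v)=\prod_{f\in\CF}\ \sum_{\rho\vdash|\lambda^g(f)|}\frac{Q^{\lambda^g(f)}_\rho(q^{\deg f})}{z_\rho}\prod_{a\in\rho}\tau_a(\theta,f)(1-v^{a\deg f}).
\end{equation}

\begin{theorem}\label{second}
Let $g\in G$ and $f_1,\dots,f_k\in\CF_n$. The number of factorizations $g=t_1\cdots t_k$ in which each $t_i$ has characteristic polynomial $f_i$ is
\begin{equation}\label{second_eq}
N(g;f_1,\dots,f_k)=\frac{(\#G)^{k-1}}{(q^n-1)^k}\sum_{d\mid\delta(g)}\frac1d\sum_{\theta\in\Theta_d}L_{k,d}(H_{g,\theta})\prod_{i=1}^k\overline{\tau_1(\theta,f_i)}.
\end{equation}
The total number of factorizations of $g$ into $k$ regular elliptic elements is
\begin{equation}\label{second_total}
N_k(g)=\frac{(\#\CT)^k}{\#G}\sum_{d\mid\delta(g)}\frac1d\sum_{\theta\in\Theta_d}w_{\operatorname{ord}\theta}^k\,L_{k,d}(H_{g,\theta}).
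\end{equation}
\end{theorem}

The Green polynomials disappear from the terms with $d=1$. Writing $\ell(\lambda)$ for the number of parts of $\lambda$, define integers $h_r(g)$ and a sum $R_k(g)$ by
\begin{gather}
\sum_{r=0}^{n-1}h_r(g)(-v)^r=\frac1{1-v}\prod_{f\in\CF}\ \prod_{i=0}^{\ell(\lambda^g(f))-1}\bigl(1-(q^iv)^{\deg f}\bigr),\label{h}\\
R_k(g)=\sum_{r=0}^{n-1}\frac{(-1)^{rk}\,h_r(g)}{\bigl(q^{\binom{r+1}2}\qbin{n-1}{r}_q\bigr)^{k-1}}.\label{R}
\end{gather}

\begin{corollary}\label{closed}
If $\delta(g)=1$, then
\[
N(g;f_1,\dots,f_k)=\frac{(q-1)(\#G)^{k-1}}{(q^n-1)^k}\,R_k(g)
\]
when $\det g=\prod_i(-1)^nf_i(0)$, and $N(g;f_1,\dots,f_k)=0$ otherwise.
\end{corollary}

The sum \eqref{R} has the same shape as \eqref{stanley}, although $g$ need not be regular or semisimple.

Our main tool evaluates, at every element of $G$, all the irreducible characters that do not vanish identically on $\CT$. These are among the \emph{hook characters} $\chi^{\theta,r}$ of Section~\ref{chars}. Gordon evaluated them on regular semisimple elements.

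\begin{theorem}\label{tool}
For all $d\mid n$, $\theta\in\Theta_d$, and $g\in G$,
\[
\sum_{r=0}^{n/d-1}(-1)^{n-n/d+r}\chi^{\theta,r}(g)\,v^{dr}=\frac{H_{g,\theta}(v)}{1-v^d}.
\]
Both sides vanish unless $d\mid\delta(g)$. If $d=1$, then $\chi^{\theta,r}(g)=\theta(\det g)\,h_r(g)$.
\end{theorem}

Theorem~\ref{tool} comes from combining Green's character formula \cite{green}, in Macdonald's form \cite{mac}, with the hook generating function used by Stanley. The reduction to hook characters is taken from \cite{LRS,gordon}, and the summation over a cycle type adapts the cycle index of Kung \cite{kung} and Stong \cite{stong}. Lewis and Morales \cite{LM} summed hook characters by fixed space dimension. Hausel, Letellier, and Rodriguez-Villegas \cite{HLRV} used Hall--Littlewood functions to count factorizations for generic tuples of semisimple classes; see also \cite{letellier}. No genericity is assumed here.

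We next turn to probability. The function $D_k(g)=\#G\cdot N_k(g)/(\#\CT)^k$ is the density, relative to the uniform distribution, of a product of $k$ independent uniform elements of $\CT$. Gordon proved that for fixed $n$ and $k\ge2$, the probability of cycle type $\mu$ tends to $1/z_\mu$ as $q\to\infty$. The following estimates treat individual classes, and they also apply when $q$ is fixed and $n$ grows.

\begin{theorem}\label{prob}
Let $n,k\ge2$, and let $q$ be a prime power.
\begin{enumerate}
\item[(a)] Every $g\in G$ satisfies $|D_k(g)-R_k(g)|\le\bigl(2n/(q^{n/2}-1)\bigr)^{k-1}$.
\item[(b)] Put $\Delta_k=\bigl(\frac1{\#G}\sum_g(D_k(g)-1)^2\bigr)^{1/2}$. Then $\Delta_k\le Cq^{1-n}$ for an absolute constant $C$, and $\Delta_2\ge\frac12q^{1-n}$.
\end{enumerate}
\end{theorem}

By (b) and Cauchy--Schwarz, the product lies in any given subset $A\subset G$ with probability within $Cq^{1-n}$ of $\#A/\#G$. We also obtain an analogue of Gleason's theorem that every even permutation is a product of two $n$-cycles (see \cite{stanley}).

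\begin{corollary}\label{cover}
Unless $n=q=2$, every element of $\GL_n\F_q$ is a product of two regular elliptic elements.
\end{corollary}

The exception is necessary, since $\GL_2\F_2\cong\FS_3$. Related covering theorems are due to Lev \cite{lev}, where one factor has all its eigenvalues in the ground field, and to Gow \cite{gow}, where the product is semisimple. Our last result describes the dependence on $q$.

\begin{corollary}\label{quasi}
Fix $k$ and $\mu\vdash n$. Both $g_{k,\mu}(q)$ and $g^\Box_{k,\mu}(q)$ are quasipolynomials in the prime power $q$, and they are polynomials if $\delta(\mu)=1$. A quasiperiod for $g_{k,\mu}(q)$ is the least common multiple of $n$ and the numbers $ae$ with $1\le a\le m_e(\mu)$.
\end{corollary}

The case $\mu=(n)$ was studied by Gordon and can be deduced from his formula, so we claim no novelty for it.

Sections~\ref{prelim} and~\ref{chars} contain background. Section~\ref{main} proves the enumerative results, Section~\ref{probsec} proves Theorem~\ref{prob} and Corollary~\ref{cover}, and Section~\ref{further} treats polynomiality and open problems.

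\section{Preliminaries}\label{prelim}

\subsection{The character theory approach}

\begin{theorem}[Frobenius; see {\cite[App.~A]{LZ}}]\label{frob}
Let $A_1,\dots,A_k$ be conjugation-invariant subsets of a finite group $G$. The number of factorizations $g=t_1\cdots t_k$ with $t_i\in A_i$ is
\[
\frac1{\#G}\sum_{\chi\in\operatorname{Irr}G}\chi(1)^{1-k}\chi(g)\prod_{i=1}^k\sum_{t\in A_i}\overline{\chi(t)}.
\]
\end{theorem}

\subsection{Partitions and symmetric functions}\label{sym}

We use the standard expansion
\begin{equation}\label{exp}
\exp\sum_{a\ge1}\frac{y_a}{a}=\sum_\rho\frac1{z_\rho}\prod_{a\in\rho}y_a
\end{equation}
and the hook generating function \cite[Lem.~2.2]{stanley}: for $\nu\vdash m\ge1$,
\begin{equation}\label{hook}
(1-u)\sum_{r=0}^{m-1}(-u)^r\chi_\nu^{(m-r,1^r)}=\prod_{j\in\nu}(1-u^j).
\end{equation}

Let $p_\rho(X)$ and $P_\lambda(X;t)$ be the power sum and Hall--Littlewood symmetric functions. The functions $\tilde P_\lambda(X;q)=q^{-\sum_i(i-1)\lambda_i}P_\lambda(X;q^{-1})$ form a basis, and the \emph{Green polynomials} are defined by
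\begin{equation}\label{greenpoly}
p_\rho(X)=\sum_{\lambda\vdash|\rho|}Q^\lambda_\rho(q)\tilde P_\lambda(X;q).
\end{equation}
Let $Z_\lambda(q)$ be the order of the centralizer in $\GL_{|\lambda|}\F_q$ of a unipotent matrix of Jordan type $\lambda$. The following identities are classical.

\begin{lemma}
For $\lambda,\nu\vdash m$,
\begin{align}
\sum_{\rho\vdash m}\frac{Q^\lambda_\rho(q)}{z_\rho}\prod_{a\in\rho}(1-u^a)&=\prod_{i=0}^{\ell(\lambda)-1}(1-q^iu),\label{spec}\\
\sum_{\kappa\vdash m}\frac{Q^\kappa_\nu(q)}{Z_\kappa(q)}&=\prod_{a\in\nu}\frac1{q^a-1}.\label{mass}
\end{align}
\end{lemma}

\begin{proof}
Put $t=q^{-1}$. Specialize one alphabet in the Hall--Littlewood Cauchy identity \cite[III~(4.4)]{mac} to $1,t,\dots,t^{N-1}$, using \cite[III.2, Ex.~1]{mac}. The result is
\[
\sum_\lambda\tilde P_\lambda(X;q)\prod_{i=0}^{\ell(\lambda)-1}(1-t^{N-i})=\prod_{x\in X}\frac{1-t^Nx}{1-x}=\sum_\rho\frac{p_\rho(X)}{z_\rho}\prod_{a\in\rho}(1-t^{Na}).
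\]
This proves \eqref{spec} for all $u=t^N$, hence identically in $u$. The orthogonality relation for Green polynomials \cite[III.7]{mac} says that $\sum_\kappa Q^\kappa_\nu(q)Q^\kappa_\rho(q)/Z_\kappa(q)$ equals $z_\nu\prod_{a\in\nu}(q^a-1)^{-1}$ if $\rho=\nu$, and $0$ otherwise. Divide it by $z_\rho$, sum over $\rho$, and apply \eqref{spec} with $u=0$ to obtain \eqref{mass}.
\end{proof}

\subsection{Finite fields}

A character of $\F_{q^d}^\times$ of order $b$ belongs to $\Theta_d$ exactly when $d(b)=d$. Thus each divisor $b$ of $q^n-1$ is the order of $\varphi(b)$ members of $\bigsqcup_{d\mid n}\Theta_d$. They form $\varphi(b)/d(b)$ orbits under $\theta\mapsto\theta^q$.

If $f\in\CF_e$ and $d\mid ae$, the summand in the definition of $\tau_a$ is periodic in $j$ modulo both $d$ and $e$. Therefore
\begin{equation}\label{tau_roots}
\tau_a(\theta,f)=\frac de\sum_{f(x)=0}\theta(\Nm_{ae,d}\,x).
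\end{equation}

\begin{lemma}\label{fieldsums}
If $\theta\in\Theta_d$ has order $b$, then
\[
\sum_{f\in\CF_e}\tau_a(\theta,f)=\sigma_b(e,a)\qquad\text{and}\qquad\sum_{f\in\CF_e}\tau_1(\theta,f)^a=\sigma^\Box_b(e,a).
\]
In particular, $w_b$ is the average of $\tau_1(\theta,f)$ over $f\in\CF_n$.
\end{lemma}

\begin{proof}
Let $m$ be a common multiple of $d$ and $e$. The character $\psi=\theta\circ\Nm_{m,d}$ has order $b$, since the norm is surjective. For $s\mid e$, the subgroup $\F_{q^s}^\times$ has index $(q^m-1)/(q^s-1)$ in the cyclic group $\F_{q^m}^\times$. Hence $\psi^c$ is trivial on it exactly when $b\mid c(q^m-1)/(q^s-1)$. M\"obius inversion gives
\[
\frac1e\sum_{x\ne0,\ \deg x=e}\psi(x)^c=S_b\bigl(e,c\,[m/e]_{q^e}\bigr),
\]
where $\deg x$ is the degree of $x$ over $\F_q$.

If $d\mid ae$, take $m=ae$ and $c=1$, and use \eqref{tau_roots}, to get the first identity. If $d\nmid ae$, then $b\nmid q^{ae}-1$ and both of its sides vanish. The second identity is trivial when $d\nmid e$. When $d\mid e$, expand the $a$th power of the sum defining $\tau_1$, and take $m=e$ and $c=q^{j_1}+\dots+q^{j_a}$.
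\end{proof}

When $b\mid q-1$ we have $(q^e-1)/(q^s-1)\equiv e/s\pmod b$, so
\begin{equation}\label{split}
S_b(e,c)=\frac1e\sum_{j\mid e,\ b\mid cj}\mob(j)(q^{e/j}-1)\qquad\text{if }d(b)=1.
\end{equation}

\subsection{The finite general linear groups}

The map $g\mapsto\lambda^g$ identifies the conjugacy classes of $G$ with the partition-valued functions $\lambda$ on $\CF$ such that $\sum_f\deg f\cdot|\lambda(f)|=n$. The centralizer of $g$ has order $\prod_fZ_{\lambda^g(f)}(q^{\deg f})$ \cite[IV.2]{mac}. In particular, $\CT$ consists of one class of size $\#G/(q^n-1)$ for each $f\in\CF_n$. An element $g$ has cycle type $\mu$ when $\sum_{f\in\CF_e}|\lambda^g(f)|=m_e(\mu)$ for all $e$.

\section{$\GL_n\F_q$ character theory}\label{chars}

Take an alphabet $X_f$ for each $f\in\CF$, and encode a class function $\chi$ by
\[
\ch\chi=\sum_{g}\chi(g)\prod_{f\in\CF}\tilde P_{\lambda^g(f)}(X_f;q^{\deg f}),
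\]
where $g$ runs over class representatives. For $\theta\in\Theta_d$ and $j\ge1$, let
\[
\pi_j(\theta)=\sum_{e\mid jd}\ \sum_{f\in\CF_e}p_{jd/e}(X_f)\sum_{f(x)=0}\theta(\Nm_{jd,d}\,x).
\]

\begin{theorem}[Green {\cite[Thm.~14]{green}}; see {\cite[IV.4--6]{mac}}]
For $d\mid n$, $\theta\in\Theta_d$, and $\lambda\vdash n/d$, there is an irreducible character $\chi^{\theta,\lambda}$ of $G$ with
\begin{equation}\label{green}
\ch\chi^{\theta,\lambda}=(-1)^{n-n/d}\sum_{\nu\vdash n/d}\frac{\chi^\lambda_\nu}{z_\nu}\prod_{j\in\nu}\pi_j(\theta).
\end{equation}
The only coincidences among these characters are $\chi^{\theta,\lambda}=\chi^{\theta^{q^i},\lambda}$. Every other irreducible character is induced from a proper parabolic subgroup. The character $\chi^{\theta,r}:=\chi^{\theta,(n/d-r,1^r)}$ has degree $\deg_{n,d,r}$.
\end{theorem}

In this indexing the trivial character is $\chi^{1,(n)}$; Macdonald uses the conjugate partitions.

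A regular elliptic element stabilizes no proper nonzero subspace, so the parabolically induced characters vanish on $\CT$. If $t\in\CT$ has characteristic polynomial $f$, the coefficient of $p_1(X_f)$ in \eqref{green} gives $\chi^{\theta,\lambda}(t)=(-1)^{n-n/d}\chi^\lambda_{(n/d)}\tau_1(\theta,f)$. By the Murnaghan--Nakayama rule, this is zero unless $\lambda$ is a hook, and
\begin{equation}\label{elliptic}
\chi^{\theta,r}(t)=(-1)^{n-n/d+r}\tau_1(\theta,f).
\end{equation}

\section{Proofs of main results}\label{main}

\subsection{Main tool}

\begin{proof}[Proof of Theorem~\ref{tool}]
Fix $\theta\in\Theta_d$. By \eqref{green} and \eqref{hook},
\[
(1-v^d)\sum_r(-1)^{n-n/d+r}v^{dr}\ch\chi^{\theta,r}=\sum_{\nu\vdash n/d}\frac1{z_\nu}\prod_{j\in\nu}(1-v^{jd})\pi_j(\theta).
\]
Give the variables in $X_f$ degree $\deg f$. By \eqref{exp}, the right side is the part of degree $n$ in $\exp\sum_j(1-v^{jd})\pi_j(\theta)/j$. Substituting $jd=ae$ and using \eqref{tau_roots} turns this exponential into
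\[
\prod_{f\in\CF}\exp\sum_{a\ge1}\frac{\tau_a(\theta,f)(1-v^{a\deg f})}{a}\,p_a(X_f).
\]
Expand each factor by \eqref{exp} and \eqref{greenpoly}. The coefficient of $\prod_f\tilde P_{\lambda^g(f)}(X_f;q^{\deg f})$ is $H_{g,\theta}(v)$, which proves the formula.

A nonzero term in the $f$-factor of \eqref{H} has $d\mid a\deg f$ for all $a\in\rho$. Summing over the parts gives $d\mid\deg f\cdot|\lambda^g(f)|$, which proves the vanishing statement.

Finally, suppose $d=1$. Then $\tau_a(\theta,f)=\theta(c_f)^a$, where $c_f$ is the product of the roots of $f$. By \eqref{spec}, the $f$-factor is
\[
\theta(c_f)^{|\lambda^g(f)|}\prod_{i=0}^{\ell(\lambda^g(f))-1}\bigl(1-(q^iv)^{\deg f}\bigr).
\]
Since $\det g=\prod_fc_f^{|\lambda^g(f)|}$, comparison with \eqref{h} completes the proof.
\end{proof}

\subsection{Proof of first main result}

Summing over a cycle type removes the Green polynomials, and the result depends on $\theta$ only through its order.

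\begin{lemma}\label{typesums}
If $d\mid n$ and $\theta\in\Theta_d$ has order $b$, then
\[
\frac1{\#G}\sum_{g\in\CT_\mu}H_{g,\theta}=W_{b,\mu}\qquad\text{and}\qquad\frac1{\#G}\sum_{g\in\CT^\Box_\mu}H_{g,\theta}=W^\Box_{b,\mu}.
\]
Both polynomials vanish unless $b\mid[\delta(\mu)]_q$.
\end{lemma}

\begin{proof}
Each left side is a sum over classes, weighted by $\prod_fZ_{\lambda(f)}(q^{\deg f})^{-1}$. Fix $f\in\CF_e$, and sum the weighted $f$-factor of \eqref{H} over all partitions $\lambda(f)$, marking the size by a variable $y$. By \eqref{mass} and \eqref{exp}, the result is
\[
\exp\sum_{a\ge1}\frac{y^a}{a}\,\tau_a(\theta,f)\frac{1-v^{ae}}{q^{ae}-1}.
\]
By Lemma~\ref{fieldsums}, multiplying over $f\in\CF_e$ replaces $\tau_a(\theta,f)$ by $\sigma_b(e,a)$. Extracting the coefficient of $y^{m_e(\mu)}$ and multiplying over $e$ gives $W_{b,\mu}$.

A class in $\CT^\Box_\mu$ is a choice of an $m_e(\mu)$-element subset of $\CF_e$ for each $e$. A chosen $f$ contributes $\tau_1(\theta,f)(1-v^e)/(q^e-1)$. The sum over subsets is an elementary symmetric function of these quantities. The expansion $\mathsf e_m=\sum_{\rho\vdash m}z_\rho^{-1}\prod_{a\in\rho}(-1)^{a-1}p_a$ and Lemma~\ref{fieldsums} give $W^\Box_{b,\mu}$.

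For the last claim, $\sigma_b(e,a)\ne0$ implies that $b$ divides some $(q^{ae}-1)/(q^s-1)$, so $b\mid[ae]_q$. If $\sigma^\Box_b(e,a)\ne0$, then $b$ divides both $q^e-1$ and some number
\[
(q^{j_1}+\dots+q^{j_a})[e]_q\equiv a[e]_q\equiv[ae]_q\pmod{q^e-1},
\]
so again $b\mid[ae]_q$. Now consider a nonzero term in the expansion of either polynomial. The gcd of the numbers $ae$ occurring in it divides every $e\,m_e(\mu)$, and hence divides $\delta(\mu)$. The claim follows from $\gcd([i]_q,[j]_q)=[\gcd(i,j)]_q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{first}]
Apply Theorem~\ref{frob} with every $A_i=\CT$, and sum over $g\in\CT_\mu$. Only hook characters contribute. Let $\theta\in\Theta_d$ have order $b$, and put $\epsilon=(-1)^{n-n/d+r}$. By \eqref{elliptic} and Lemma~\ref{fieldsums},
\begin{equation}\label{average}
\frac1{\#\CT}\sum_{t\in\CT}\chi^{\theta,r}(t)=\epsilon\,w_b,
\end{equation}
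which is real. By Theorem~\ref{tool} and Lemma~\ref{typesums},
\[
\frac1{\#G}\sum_{g\in\CT_\mu}\chi^{\theta,r}(g)=\epsilon\,[v^{dr}]\frac{W_{b,\mu}(v)}{1-v^d}.
\]
Since $\epsilon^{k+1}=\epsilon^{k-1}$, the orbit of $\theta$ contributes $(\#\CT)^kw_b^kL_{k,d}(W_{b,\mu})$. There are $\varphi(b)/d(b)$ orbits of characters of order $b$, and only $b\mid[\delta(\mu)]_q$ can contribute. The proof for $\CT^\Box_\mu$ is the same.
\end{proof}

\begin{example}
Take $q=2$, $k=2$, and $\mu=(2,2)$, a type containing no regular semisimple element. Here $\#\CT=4032$, and the nonzero weights are $w_1=1$ and $w_5=-1$. We have $W_{1,\mu}=(1-v^2)(4-v^2)/45$ and $W_{5,\mu}=2(1-v^4)/15$. The degrees are $1,14,56,64$ for $d=1$, and $21$ for $d=4$. Thus
\[
g_{2,(2,2)}(2)=4032^2\Bigl[\frac1{45}\Bigl(4-\frac4{14}-\frac1{56}+\frac1{64}\Bigr)-\frac2{15\cdot21}\Bigr]=4032\cdot307.
\]
\end{example}

\begin{proof}[Proof of Corollary~\ref{sharp}]
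Every $g\in\CT^\Box_\mu$ has $H_{g,1}=\prod_{e\in\mu}(1-v^e)$. By Lemma~\ref{typesums} and \eqref{hook}, the term $b=1$ in the formula for $g^\Box_{k,\mu}(q)$ is therefore the right side of \eqref{gordon}. If $\delta(\mu)=1$, there is no other term.

Suppose $\delta(\mu)>1$, and let $p$ be its least prime factor. Let $q\to\infty$ through prime powers congruent to $1$ modulo $p$, so that $p\mid[\delta(\mu)]_q$. After division by $(\#\CT)^k$, the terms with $b>1$ add up to
\begin{equation}\label{tail}
\sum_{b>1}\sum_rc_{b,r}\,\beta_{b,r}^k,\qquad\beta_{b,r}=\pm\frac{w_b}{\deg_{n,d(b),r}}.
\end{equation}
Here the $c_{b,r}$ do not depend on $k$, and $c_{p,0}=(p-1)W^\Box_{p,\mu}(0)$. We show that, for large $q$, the number $|\beta_{p,0}|$ exceeds every other $|\beta_{b,r}|$, and $c_{p,0}\ne0$. For such a $q$, the sum \eqref{tail} is then nonzero for all large $k$.

By \eqref{split}, $|\beta_{p,0}|\sim q^{n/p-n}$. Any $b>1$ in \eqref{tail} with $d(b)=1$ divides $\delta(\mu)$, so $b\ge p$, and $w_b=O(q^{n/b-n})$. Also $\deg_{n,1,r}\ge q$ for $r>0$. If $d(b)>1$, then $w_b=O(q^{-n/2})$ uniformly in $b$, since the term $s=n$ is absent from $S_b(n,1)$. In that case the degree is at least $(q-1)^{n/2}$, so $\beta_{b,r}=O(q^{-n})$. This proves the first assertion.

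For the second, fix $e$ with $m=m_e(\mu)>0$. We must show that
\[
Y=\sum_{\rho\vdash m}\frac1{z_\rho}\prod_{a\in\rho}(-1)^{a-1}S_p(e,a)
\]
is nonzero for large $q$. Put $\xi=1$ if $p\mid e$, and $\xi=0$ otherwise. By \eqref{split}, $q^{-ae/p}S_p(e,a)$ tends to $-\xi/e$ if $a=1$, to $1/e$ if $a=p$, and to $0$ otherwise. Hence, with $0^0=1$,
\[
m!\,e^m\,q^{-em/p}\,Y\longrightarrow\sum_{0\le j\le m/p}\pm\,\xi^{m-pj}\,\frac{m!}{z_{(p^j,1^{m-pj})}}\,e^{(p-1)j}.
\]
If $p\mid e$, the limit is an integer congruent to $\pm1$ modulo $p$. If $p\nmid e$, then $p\mid m$ because $p\mid em$, and exactly one term is nonzero. In both cases the limit is nonzero.
\end{proof}

\subsection{Proof of second main result}

\begin{proof}[Proof of Theorem~\ref{second}]
In Theorem~\ref{frob}, let $A_i$ be the class with characteristic polynomial $f_i$. By \eqref{elliptic} and Theorem~\ref{tool}, the characters $\chi^{\theta,r}$ with a fixed $\theta\in\Theta_d$ contribute
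\[
\frac1{\#G}\Bigl(\frac{\#G}{q^n-1}\Bigr)^kL_{k,d}(H_{g,\theta})\prod_{i=1}^k\overline{\tau_1(\theta,f_i)}.
\]
This vanishes unless $d\mid\delta(g)$. Each orbit in $\Theta_d$ has $d$ elements, so \eqref{second_eq} follows. Summing over $f_1,\dots,f_k$ with Lemma~\ref{fieldsums} gives \eqref{second_total}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{closed}]
Only $d=1$ occurs in \eqref{second_eq}. For $\theta\in\Theta_1$, we have $L_{k,1}(H_{g,\theta})=\theta(\det g)R_k(g)$ by Theorem~\ref{tool}, and $\tau_1(\theta,f_i)=\theta((-1)^nf_i(0))$. Now use the orthogonality of the characters of $\F_q^\times$.
\end{proof}

\section{Probabilistic results}\label{probsec}

\subsection{Prerequisite lemmas}

Assume $n\ge2$. Let $\alpha_\chi$ be the average of an irreducible character $\chi$ over $\CT$. It is given by \eqref{average} for hook characters, and it is zero otherwise. Let $\sum'$ denote a sum over the irreducible characters other than $\chi^{1,0},\dots,\chi^{1,n-1}$. Theorems~\ref{frob} and~\ref{tool} give
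\begin{equation}\label{density}
D_k(g)=\sum_\chi\frac{\alpha_\chi^k\,\chi(g)}{\chi(1)^{k-1}}=R_k(g)+{\sum_\chi}'\ \frac{\alpha_\chi^k\,\chi(g)}{\chi(1)^{k-1}}.
\end{equation}
Let $E$ be the number of elements of $\F_{q^n}^\times$ of degree less than $n$ over $\F_q$, and put $\eta=nE/(q^n-1-E)$.

\begin{lemma}\label{parseval}
We have $\sum'\alpha_\chi^2=\eta\le2n/(q^{n/2}-1)$. Each character in this sum satisfies $|\alpha_\chi|\le\eta$.
\end{lemma}

\begin{proof}
Parseval's identity for the indicator function of $\CT$ gives
\[
\sum_\chi\alpha_\chi^2=\frac{\#G}{\#\CT}=\frac{n(q^n-1)}{q^n-1-E}=n+\eta.
\]
The $n$ omitted characters have $\alpha_\chi=\pm1$, so $\sum'\alpha_\chi^2=\eta$. Next, $E\le\sum_{s\le n/2}(q^s-1)\le2(q^{n/2}-1)$. Consequently
\begin{equation}\label{generators}
q^n-1-E\ge(q^{n/2}-1)^2\ge q^n/4,
\end{equation}
and the bound on $\eta$ follows. Finally, if $\theta$ has order $b>1$, then $\theta\circ\Nm_{n,d}$ sums to zero on $\F_{q^n}^\times$. Its sum over the elements of degree $n$ therefore has modulus at most $E$. By \eqref{tau_roots}, $|w_b|\le dE/(q^n-1-E)\le\eta$.
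\end{proof}

By the $q$-binomial theorem, $\deg_{n,1,r}=\mathsf e_r(q,q^2,\dots,q^{n-1})$.

\begin{lemma}\label{positive}
If $g$ is not scalar, then $|h_r(g)|\le q^{-r}\deg_{n,1,r}$. Moreover, $R_2(g)\ge1-1/q$ if $n=2$, and $R_2(g)>1/2$ if $n\ge3$.
\end{lemma}

\begin{proof}
The double product in \eqref{h} splits into at most $n$ linear factors $1-yv$. The numbers $y$ form strings $\zeta,\zeta q,\dots,\zeta q^{\ell(\lambda^g(f))-1}$, one for each $f$ with $\lambda^g(f)\ne\emptyset$ and each complex $\zeta$ with $\zeta^{\deg f}=1$. Remove one entry $1$, and list the others as $y_1,y_2,\dots$ in weakly decreasing order of modulus. Then $h_r(g)=\mathsf e_r(y_1,y_2,\dots)$.

Suppose $|y_j|=q^i$. We claim that $i+j\le n-1$. This is clear if $i=0$. Otherwise, $y_1,\dots,y_j$ and the $i$ entries preceding $y_j$ in its string are $i+j$ distinct entries, only one of which has modulus $1$. Thus $i+j\le n$, and equality would force a single string of length $n$, making $g$ scalar. The claim follows, and it gives
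\[
|h_r(g)|\le\mathsf e_r(1,q,\dots,q^{n-2})=q^{-r}\deg_{n,1,r}.
\]
Also $h_1(g)=-1+\sum_{f\in\CF_1}[\ell(\lambda^g(f))]_q\ge-1$. Therefore
\[
R_2(g)\ge1-\frac1{q+\dots+q^{n-1}}-\sum_{r=2}^{n-1}q^{-r}.
\]
For $n=2$ the right side is $1-1/q$. For $n\ge3$ it increases with $q$, and at $q=2$ it equals $\frac12+2^{1-n}-(2^n-2)^{-1}>\frac12$.
\end{proof}

\subsection{Proofs of probabilistic results}

\begin{proof}[Proof of Theorem~\ref{prob}]
Since $|\chi(g)|\le\chi(1)$, equation \eqref{density} and Lemma~\ref{parseval} give $|D_k(g)-R_k(g)|\le\sum'|\alpha_\chi|^k\le\eta^{k-1}$. This proves (a).

For (b) we use the Fourier method of Diaconis and Shahshahani \cite{DS}. By orthogonality, $\Delta_k^2=\sum_{\chi\ne1}\alpha_\chi^{2k}\chi(1)^{2-2k}$. As $|\alpha_\chi|\le\chi(1)$, we have $\Delta_k\le\Delta_2$. The character $\chi^{1,1}$ has degree less than $2q^{n-1}$, which gives the lower bound. For the upper bound, we split $\Delta_2^2$ into three parts. All implied constants are absolute.

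First, $\deg_{n,1,r}\ge q^{n+r-2}$ for $r\ge1$. So the nontrivial characters $\chi^{1,r}$ contribute at most $\frac43q^{2-2n}$.

Second, consider $\theta\in\Theta_1$ of order $b>1$. By \eqref{split} and \eqref{generators}, $w_b=0$ unless $b\mid n$, and $|w_b|\le8q^{n/b-n}$. At most one $\theta$ has order $2$, and at most $n$ have order dividing $n$. Since $\sum_r\deg_{n,1,r}^{-2}\le2$, these characters contribute $O(q^{-2n}+nq^{-8n/3})=O(q^{-2n})$.

Third, suppose $d>1$. The integers $i\le n$ not divisible by $d$ have sum $\frac{n^2}2(1-\frac1d)$, and $\prod_{i\ge1}(1-q^{-i})>\frac14$. Hence $\deg_{n,d,r}\ge\frac14q^{n^2/4}$. By Lemma~\ref{parseval}, all the characters with $d>1$ together contribute at most
\[
16\eta^3q^{-n^2/2}=O\bigl(n^3q^{-(n^2+3n)/2}\bigr)=O(q^{-2n}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cover}]
A scalar matrix $c$ equals $t\cdot ct^{-1}$ for any $t\in\CT$, and $ct^{-1}\in\CT$. So let $g$ be nonscalar. By \eqref{density}, it suffices to show that
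\[
B:={\sum_\chi}'\ \alpha_\chi^2\,\frac{|\chi(g)|}{\chi(1)}<R_2(g).
\]
Lemma~\ref{parseval} gives $B\le\eta$.

If $n=2$, then $\eta=2/q$, and Lemma~\ref{positive} settles $q\ge4$. For $q=3$, let $\theta\in\Theta_1$ have order $2$. The character $\chi=\chi^{\theta,1}$ has $\alpha_\chi^2=\frac19$ and $|\chi(g)|/\chi(1)\le\frac13$. Thus $B<\eta=\frac23\le R_2(g)$.

If $n\ge3$, it is enough to prove $B\le\frac12$. The inequality $\eta\le\frac12$ is equivalent to $(2n+1)E\le q^n-1$. It holds in each of the following cases:
\begin{itemize}
\item $n$ is prime, where $E=q-1$;
\item $n=4$ and $q\ge3$, where $E=q^2-1$;
\item $n\ge6$ and $q\ge3$, or $n\ge12$ and $q=2$, where $q^{n/2}\ge4n+1$ and Lemma~\ref{parseval} applies;
\item $q=2$ and $n=8,9,10$, where $E=15,7,33$, respectively.
\end{itemize}

This leaves $q=2$ and $n\in\{4,6\}$, where $\eta=1$. Dividing \eqref{spec} by $1-u$ and letting $u\to1$ gives $Q^\lambda_{(m)}(q)=\prod_{i=1}^{\ell(\lambda)-1}(1-q^i)$. By \eqref{green}, a character $\chi$ with $d=n$ vanishes at $g$ unless the characteristic polynomial of $g$ is a power of some $f\in\CF_e$. In that case
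\[
|\chi(g)|\le e\prod_{i=1}^{\ell(\lambda^g(f))-1}(q^{ei}-1).
\]
For $q=2$ and nonscalar $g$, the ratio $|\chi(g)|/\chi(1)$ is therefore at most $\frac6{21}$ if $n=4$, and at most $\frac{315}{9765}=\frac1{31}$ if $n=6$.

For $n=4$, the only $b>1$ with $w_b\ne0$ is $b=5$, and $d(5)=4$. Hence $B\le\frac6{21}<\frac12$. For $n=6$, the hook characters in $\sum'$ with $d<6$ are three with $b=3$ and four with $b=7$. Here $w_3=-\frac13$ and $w_7=-\frac19$. Hence $B\le\frac39+\frac4{81}+\frac1{31}<\frac12$.
\end{proof}

\section{Further work}\label{further}

\subsection{Polynomiality results}

The following proof also rewrites \eqref{first_eq} as a sum whose number of terms does not depend on $q$.

\begin{proof}[Proof of Corollary~\ref{quasi}]
By Lemma~\ref{typesums}, we may extend the sum \eqref{first_eq} to all $b\mid q^n-1$. Group the terms by $d=d(b)$, and expand every $S_b$. For fixed $d$, the expression $w_b^kL_{k,d}(W_{b,\mu})$ becomes a fixed finite linear combination, with coefficients in $\Q(q)$, of indicators of conditions
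\[
b\mid A_1(q),\ \dots,\ b\mid A_j(q),\qquad A_i\in\Z[x].
\]
The same holds with $W^\Box_{b,\mu}$. Recall that $\sum_{b\mid m}\varphi(b)=m$, and that $d(b)\mid c$ exactly when $b\mid q^c-1$. So the sum of $\varphi(b)$ over the $b$ satisfying such a condition and $d(b)=d$ is
\[
\sum_{c\mid d}\mob(d/c)\gcd\bigl(q^c-1,A_1(q),\dots,A_j(q)\bigr).
\]

Put $A_0=x^c-1$, and let $\Gamma$ be the monic gcd of $A_0,\dots,A_j$ in $\Q[x]$. It is a product of cyclotomic polynomials, so each $B_i=A_i/\Gamma$ lies in $\Z[x]$. The $B_i$ have no common factor over $\Q$, so the ideal $I$ that they generate in $\Z[x]$ contains a positive integer $M$. The gcd above then equals $\Gamma(q)\gcd(M,B_0(q),\dots,B_j(q))$, whose second factor depends only on $q$ modulo $M$.

Both counts are therefore given by rational functions on the residue classes of a suitable modulus. As in \cite{gordon}, we use the fact that a rational function over $\Q$ taking integer values at infinitely many integers is a polynomial. On a class containing only finitely many prime powers, we interpolate. If $\delta(\mu)=1$, only $b=1$ occurs, and no modulus is needed.

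It remains to check the stated quasiperiod $M$ for $g_{k,\mu}(q)$. In this case every $A_i$ is a monic divisor of $x^M-1$. For each irreducible factor $\Phi$ of $x^M-1$, some $B_i$ is prime to $\Phi$, so $(x^M-1)/\Phi\in I$. Differentiating $x^M-1=\prod\Phi$ shows that $Mx^{M-1}\in I$. Hence $M=x\cdot Mx^{M-1}-M(x^M-1)\in I$, as required.
\end{proof}

In particular, $g_{k,(n)}(q)$ has quasiperiod $n$ for composite $n$ as well, contrary to a remark in the January 2020 preprint of \cite{gordon}.

\subsection{Open problems}

By Corollary~\ref{closed} and Lemma~\ref{positive}, a product of two regular elliptic classes contains every $g$ with the right determinant and $\delta(g)=1$. The condition on $\delta(g)$ cannot simply be dropped. In $\GL_3\F_2$, formula \eqref{second_eq} gives $N(g;f,f)=0$ when $g$ is a single unipotent Jordan block.

\begin{problem}
Classify the triples $(g,f_1,f_2)$ for which $N(g;f_1,f_2)=0$.
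\end{problem}

In Corollary~\ref{closed}, the count depends on the classes of the factors only through their determinants. Our proof of this fact relies on characters.

\begin{problem}
Find a bijective proof of this independence.
\end{problem}

\end{document}
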